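\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{algoff}{First Fit}
\newtheorem*{algopour}{Pour from the state $(R,\tau)$}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inn}{\mathrm{inner}}
\newcommand{\out}{\mathrm{outer}}

\begin{document}

\title{First Fit wastes linear space on discrete uniform items}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Items with independent sizes, uniform on $\{1,\ldots,j\}$, are packed by First Fit into bins of capacity $k$. The expected waste is known to stay bounded when $j\le\sqrt k$ and when $j=k-2$, while simulations have long indicated linear growth in between. We prove that there is an absolute constant $C$ such that the waste is almost surely linear in the number of items whenever $C\sqrt k\le j\le k-C$. Both ends of this range are optimal up to the value of $C$. The proof constructs the packing one bin at a time, as a sequence of lines in a Poisson point process, and shows that no distribution of the current line lets the next bin take all sizes at the same rate.
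\end{abstract}

\noindent{\bf MSC 2020 Classification:} 60C05, 68W40, 60K35.\\
\noindent{\bf Keywords:} Bin packing; First Fit; Average-case analysis; Hammersley's lines.

\section{Introduction}

Given two integers $1\le j<k$, let $X_1,X_2,\ldots$ be independent and uniform on $\{1,\ldots,j\}$. We regard them as the sizes of items which must be stored, as they arrive, in bins of capacity $k$. This input model is denoted by $U\{j,k\}$. The unused capacity of a bin is its \emph{residual}. One of the oldest packing rules is the following.

\begin{algoff}\
\begin{itemize}
\item Initially, the bins $1,2,\ldots$ are all empty.
\item The $n$-th item goes into the bin of smallest index whose residual is at least $X_n$.
\end{itemize}
\end{algoff}

If $B_n$ is the number of non-empty bins after $n$ items, the \emph{waste} is
$$W_n:=kB_n-(X_1+\cdots+X_n).$$

The study of $W_n$ was started by Coffman \emph{et al.} \cite{STOC91}, after the work of Bentley \emph{et al.} \cite{Bentley} and Shor \cite{Shor} on continuous sizes. When $j\le k-2$, an optimal packing has bounded expected waste \cite{PartI}, so the question is whether First Fit keeps up with it. The answer is known at the two ends of the range of $j$.
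\begin{itemize}
\item For $j\le\sqrt k$, the expected waste is bounded \cite{STOC91}.
\item For $j=k-2$, it is bounded as well. This was shown by Albers and Mitzenmacher \cite{AM}, following the corresponding theorem of Kenyon, Rabani and Sinclair \cite{KRS} for Best Fit, the rule which picks the smallest sufficient residual.
\item For $j=k-1$, it is of order $\sqrt n$ \cite{STOC91,PartII}.
\end{itemize}
Over a wide intermediate range, simulations indicate that both rules waste a positive fraction of the space, see \cite{STOC91} and the survey \cite{Survey}. For Best Fit, this was established for some small pairs, such as $U\{8,11\}$, by the computer proofs of Coffman, Johnson, Shor and Weber \cite{CJSW}. Kenyon and Mitzenmacher \cite{KM} then proved it for $j=\alpha k$ with $0.66\le\alpha<2/3$ and $k$ large. These arguments use the fact that Best Fit only depends on the number of bins with each residual. First Fit also depends on the order of the bins, and we know of no pair $(j,k)$ for which its waste has been proved to be linear.

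We show that linear waste holds in the whole intermediate range, up to a constant at each end.

\begin{theo}\label{th:main}
There exists a constant $C$ such that, whenever $C\sqrt k\le j\le k-C$,
$$\liminf_{n\to\infty}\frac{W_n}{n}\ge\frac1{jk}\quad\hbox{a.s.}$$
\end{theo}

By the results recalled above, $C\sqrt k$ cannot be replaced by $\sqrt k$, nor $k-C$ by $k-2$. Since $W_n\le kn$, Fatou's lemma gives $\E[W_n]=\Theta(n)$. Comparing with the bounded waste of the optimal packing yields the following consequence.

\begin{cor}
Let $\mathrm{OPT}_n$ be the smallest number of bins which can hold the first $n$ items. For $C\sqrt k\le j\le k-C$, we have $\liminf_n\E[B_n]/\E[\mathrm{OPT}_n]>1$.
\end{cor}

We do not follow the packing in time. We place the items in the plane according to their size and arrival time, and we remove the contents of the first bin, then those of the second bin, and so on. The removed items always lie below a monotone line, and these lines form a Markov chain. This is a variant of the construction of Hammersley's lines \cite{Hammersley,AD}. Sweeping such a picture in a second direction to obtain a different Markov process is also the principle of the root process of Basdevant, Gerin, Gou\'er\'e and Singh \cite{BGGS}. Planar descriptions of First Fit go back to Shor \cite{Shor}. The proof of Theorem \ref{th:main} does not rely on any result from these papers.

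The waste comes from a harmonic sum. A bin with residual $1$ can only be completed by an item of size $1$, which limits the rate at which such bins may appear. A bin whose next item is uniform among the $w\ge2$ largest sizes that fit is left with residual $1$ with probability $1/w$. We will see that one large value of $w$ forces all the smaller values to occur too, so that too many bins reach residual $1$. Most of the work consists in showing that large values of $w$ cannot be avoided.

The plan is the following.
\begin{itemize}
\item In Section \ref{sec:lines}, we build the packing bin by bin and reduce Theorem \ref{th:main} to a statement about a single bin (Theorem \ref{th:static}).
\item Section \ref{sec:widths} contains the estimates on the quantity $w$.
\item In Section \ref{sec:proof}, we prove Theorem \ref{th:static}. The argument depends on the position of $j/k$ with respect to $1/2$ and $2/3$.
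\end{itemize}

\section{First Fit, one bin at a time}\label{sec:lines}

\subsection{Definitions}

Throughout the paper, intervals of sizes or residuals are intervals of integers, and
$$d:=k-j,\qquad \lambda:=\frac{j(j+1)}{2k}.$$
If each size arrives at rate $1$, then $\lambda$ is the rate at which a packing without waste uses bins.

A \emph{profile} is a non-increasing function $\tau:\{1,\ldots,j\}\to[0,\infty)$. We set $\tau(0):=+\infty$. A \emph{state} is a pair $(R,\tau)$ made of a residual $1\le R\le k$ and a profile. The next operation may be pictured as pouring water over the graph of $\tau$, to the left of a wall.

\begin{algopour}\
\begin{itemize}
\item Put $h:=\min(R,j)$. Draw an exponential variable $V$ with mean $1$, the \emph{volume}, and define $t$ by $\sum_{s=1}^h(t-\tau(s))^+=V$.
\item The set $\{s\le h:\tau(s)<t\}$ is an interval $(a,h]$, called the \emph{block}. We call $a$ the \emph{left end} and $w:=h-a$ the \emph{width}.
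\item The new profile $\tau'$ equals $t$ on the block and $\tau$ elsewhere.
\item Draw an item uniformly in the block and subtract its size from $R$. The new residual is thus uniform on $[R-h,R-a)$, which we call the \emph{range}.
\end{itemize}
\end{algopour}

Note that $\tau'$ does not depend on the item. A \emph{filling} from $\tau$ is the sequence of pours which starts from $(k,\tau)$ and stops when the residual reaches $0$. It has at most $k$ pours, and their volumes are the first terms of an i.i.d.\ sequence $V_1,V_2,\ldots$ The \emph{rank} of a pour is its position in the filling. Its \emph{parent} is the preceding pour and its \emph{child} is the following one.

A pour is \emph{inner} if $R\le j$ and \emph{outer} if $R>j$. The range of an inner pour is $[0,w)$. The first pour is outer, and its range is $[d,k-a)$.

A size $s\le h$ belongs to the block if and only if
\begin{equation}\label{eq:omega}
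V>\Omega_\tau(s,h):=\sum_{i=s}^h\big(\tau(s)-\tau(i)\big).
\end{equation}
For $r\le j$, we write $w_\tau(r,V)$ for the width of the pour from $(r,\tau)$ with volume $V$.

\begin{lem}\label{lem:basic}\
\begin{itemize}
\item[(i)] If a pour with residual $R$ has left end $a$ and produces $\tau'$, then every pour from $(r,\tau')$ with $r\le R$ has left end at most $a$. In particular, left ends are non-increasing along a filling.
\item[(ii)] We have $w_\tau(1,V)=1$, and $w_\tau(r+1,V)\le w_\tau(r,V)+1$ for $r<j$.
\end{itemize}
\end{lem}

\begin{proof}
Let $h'=\min(r,j)$. Point (i) is clear if $h'\le a$. Otherwise $\tau'$ is constant on $(a,h']$, so $\Omega_{\tau'}(a+1,h')=0$ and \eqref{eq:omega} applies. For (ii), $\Omega_\tau(s,r)$ is non-decreasing in $r$. Hence, for a fixed volume, the left end is non-decreasing in $r$.
\end{proof}

\subsection{The Markov property}

Let the items be the atoms $(s,t)$ of a Poisson process on $\{1,\ldots,j\}\times(0,\infty)$, with unit intensity on each vertical line. Here $s$ is the size and $t$ is the arrival time. In order of arrival, the sizes are i.i.d.\ uniform. Since infinitely many items have size $1$, every bin is eventually full.

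\begin{prop}\label{prop:markov}
There are random profiles $\tau_0=0,\tau_1,\tau_2,\ldots$ such that the items which end up in the first $m$ bins are the atoms $(s,t)$ with $t\le\tau_m(s)$. Given these atoms, the successive items of bin $m+1$ and the profile $\tau_{m+1}$ are distributed as the items and the final profile of a filling from $\tau_m$.
\end{prop}

\begin{proof}
We reveal the items of bin $1$ in their order of arrival, then those of bin $2$, and so on. Assume that the atoms revealed so far are those with $t\le\tau(s)$ for some profile $\tau$, and that, conditionally on them, the others form a Poisson process on $\{t>\tau(s)\}$. Let $R\ge1$ be the residual of the current bin after its revealed items, and let $h=\min(R,j)$.

An unrevealed atom of size at most $h$ is rejected by all earlier bins. It cannot precede a revealed item of the current bin, since it would then have been accepted by this bin. Therefore the next item of the bin is the earliest unrevealed atom of size at most $h$.

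Call $t$ its arrival time. To find it, we explore the region $\{(s,t'):s\le h,\ \tau(s)<t'\le t\}$, whose measure is exponential with mean $1$. Given $t$, its size is uniform on $\{s\le h:\tau(s)<t\}$. This is a pour from $(R,\tau)$. By the strong Markov property, the induction hypothesis holds again with the profile $\tau'$. When the residual reaches $0$, we move to the next bin.
\end{proof}

\subsection{Balanced profiles}

Let $\tau$ be a random profile with an arbitrary law, and let $N_s$ be the number of items of size $s$ in a filling from $\tau$. We say that $\tau$ is \emph{balanced} if
$$\big|\lambda\E[N_s]-1\big|\le\frac1k\qquad\hbox{for all }1\le s\le j.$$
No stationarity is required in this definition.

\begin{theo}[\textbf{Absence of balanced profiles}]\label{th:static}
There exists $C_0\ge2$ such that no random profile is balanced when $\lambda\ge C_0$ and $d\ge C_0$.
\end{theo}

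\begin{proof}[Proof of Theorem \ref{th:main} from Theorem \ref{th:static}]
Take $C=C_0$. Since $\lambda\ge j^2/(2k)\ge C_0^2/2$, both $\lambda$ and $d$ are at least $C_0$. Let $N_s^i$ be the final number of items of size $s$ in bin $i$, and let $v_s(\tau)$ be the mean of $N_s$ for a deterministic profile $\tau$. By Proposition \ref{prop:markov} and the law of large numbers for bounded martingale differences, almost surely,
\begin{equation}\label{eq:lln}
\frac1m\sum_{i=1}^m\big(N_s^i-v_s(\tau_{i-1})\big)\longrightarrow0\qquad\hbox{for every }s.
\end{equation}
Also, almost surely, each size occurs $n/j+o(n)$ times among the first $n$ items.

Fix an outcome with these two properties, and suppose that $W_n/n\to\omega<1/(jk)$ along a subsequence. Put $m=B_n$. The items which enter the first $m$ bins after the $n$-th arrival have total size $W_n$. Hence, along the subsequence,
$$\frac nj-o(n)\le\sum_{i=1}^mN_s^i\le\frac nj\,(1+j\omega)+o(n),\qquad
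\frac m\lambda=\frac nj\Big(1+\frac{j\omega}{k\lambda}\Big)+o(n).$$
Together with \eqref{eq:lln}, this shows that $\frac\lambda m\sum_{i\le m}v_s(\tau_{i-1})$ is within $j\omega+o(1)$ of $1$ for every $s$. For large $n$, a profile chosen uniformly among $\tau_0,\ldots,\tau_{m-1}$ is therefore balanced, which contradicts Theorem \ref{th:static}.
\end{proof}

\section{The widths of the pours}\label{sec:widths}

\subsection{Rates and masses}

We fix a balanced profile and consider a filling from it. For a class $\mathcal E$ of pours, we define its \emph{rate} and its \emph{mass} by
$$\nu(\mathcal E):=\lambda\,\E\Big[\sum_{\text{pours}}\one_{\mathcal E}\Big],\qquad
\mu(\mathcal E):=\lambda\,\E\Big[\sum_{\text{pours}}\frac{\one_{\mathcal E}}{w}\Big].$$
Inside $\nu$ and $\mu$, the letters $R,a,w$ refer to the pour being counted. A class which contains at most one pour of each filling has rate at most $\lambda$.

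Suppose that membership in $\mathcal E$ is decided before the item is drawn. Then the pours of $\mathcal E$ whose item has size $s$ have rate $\mu(\mathcal E,\,s\in\text{block})$. Those which leave the residual $r$ have rate $\mu(\mathcal E,\,r\in\text{range})$. In particular, the balance condition reads
\begin{equation}\label{eq:balance}
\big|\mu(s\in\text{block})-1\big|\le 1/k\qquad(1\le s\le j).
\end{equation}

\begin{lem}\label{lem:rates}
We have
\begin{gather}
\mu(\inn,\,w\ge2)\le\nu(R=1)\le1+1/k,\label{eq:one}\\
\nu(R=r)\le3\qquad(1\le r<k),\label{eq:density}\\
\mu(\inn,\,w>10d)\le1/10.\label{eq:tail}
\end{gather}
\end{lem}

\begin{proof}
The range of an inner pour contains $1$ exactly when $w\ge2$, and a pour with $R=1$ places an item of size $1$. This gives \eqref{eq:one}.

Every outer block contains $j$, so $\mu(\out)\le1+1/k$. A pour whose range contains some $r\ge1$ is either outer, or inner with $w\ge2$. This gives \eqref{eq:density}.

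Exactly one pour of each filling leaves the residual $0$, and $0$ lies in the range if and only if the pour is inner. Hence $\mu(\inn)=\lambda$. All pours together have rate at most $j(1+1/k)$, and first pours have rate $\lambda$. Therefore
$$\lambda\,\E\Big[\sum_{\text{inner pours}}\frac{w-1}{w}\Big]=\nu(\inn)-\mu(\inn)\le j+\frac jk-2\lambda=\frac{jd}k\le d,$$
which implies \eqref{eq:tail}.
\end{proof}

\subsection{The harmonic sum}

For $r\le j$, the probability that the pour from $(r,\tau)$ leaves the residual $1$ is
$$\phi_\tau(r):=\E\Big[\frac{\one_{\{w_\tau(r,V)\ge2\}}}{w_\tau(r,V)}\Big].$$

\begin{lem}\label{lem:harmonic}
For every profile $\tau$ and all integers $1\le r_1\le r_2\le j$ and $1\le m_1\le m_2$,
$$\sum_{r=r_1}^{r_2}\phi_\tau(r)\ge\log\Big(\frac{m_2+1}{m_1+1}\Big)\,
\P\Big\{w_\tau(r_1,V)\le m_1,\ \max_{r_1\le r\le r_2}w_\tau(r,V)\ge m_2\Big\}.$$
\end{lem}

\begin{proof}
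Use the same volume $V$ for all $r$. By Lemma \ref{lem:basic} (ii), on the event in the statement, $w_\tau(\cdot,V)$ takes every value in $(m_1,m_2]$ somewhere on $[r_1,r_2]$. The inverses of these values add up to at least $\log\frac{m_2+1}{m_1+1}$.
\end{proof}

For real $L>2$, set $\varepsilon(L):=2/\log(L/2)$, which tends to $0$ as $L\to\infty$.

\begin{prop}[\textbf{Wide inner pours are rare}]\label{prop:rare}
For all $L>2$ and $x\ge1$,
\begin{align}
\nu(R\le x,\ w\ge L,\ \text{the parent is inner})&\le x\,\varepsilon(L),\label{eq:child}\\
\mu(\inn,\ R\ge2a+L+1)&\le\varepsilon(L).\label{eq:overlap}
\end{align}
\end{prop}

\begin{proof}
For an inner pour with width $w$ which produces the profile $\tau'$, let $q$ be the probability, over a fresh volume $V$, that $w_{\tau'}(r,V)\ge L$ for some $1\le r<w$. Lemma \ref{lem:harmonic} with $r_1=m_1=1$ gives
$$\sum_{r=1}^{w-1}\phi_{\tau'}(r)\ge q\log(L/2).$$
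The new residual is uniform on $[0,w)$. So, with conditional probability at least $(q/w)\log(L/2)$, the pour has a child which leaves the residual $1$. By \eqref{eq:one},
\begin{equation}\label{eq:q}
\lambda\,\E\Big[\sum_{\text{inner pours}}\frac qw\Big]\le\varepsilon(L).
\end{equation}
The conditional probability of having a child with residual at most $x$ and width at least $L$ is at most $xq/w$. This proves \eqref{eq:child}.

If $R\ge2a+L+1$, take $r=w-1=R-a-1$. By Lemma \ref{lem:basic} (i), we have $w_{\tau'}(r,V)\ge r-a\ge L$ for every $V$. Thus $q=1$ for such a pour, and \eqref{eq:overlap} follows from \eqref{eq:q}.
\end{proof}

\subsection{A monotonicity property}

Fix $a\ge0$. Let $M_a^{\rm in}(w)$ be the mass of the inner pours with left end $a$ and width $w$ whose parent is inner. Let $M_a^{1}(w)$ be the same quantity when the parent is the first pour.

\begin{lem}\label{lem:monotone}
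The function $M_a^{\rm in}$ is non-increasing on $w\ge1$, and $M_a^1$ is non-increasing on $w\ge\max(1,d-a)$.
\end{lem}

\begin{proof}
For $a<r\le j$, the pour from $(r,\tau)$ has left end $a$ when its level $t$ lies in $(\tau(a+1),\tau(a)]$. On this interval, the volume equals $\sum_{s=a+1}^r(t-\tau(s))$, which has derivative $r-a$ in $t$. Hence
$$\kappa_\tau(a,r):=\frac{\P\{\text{the left end is }a\}}{r-a}
=\int_{\tau(a+1)}^{\tau(a)}\exp\Big(-\sum_{s=a+1}^r(t-\tau(s))\Big)\,dt,$$
and this is non-increasing in $r$. A parent with width $w_0$, range $I$ and new profile $\tau'$ contributes
$$w_0^{-1}\,\one_{\{a+w\in I\}}\,\kappa_{\tau'}(a,a+w)$$
to the mass under consideration if $a+w\le j$, and nothing otherwise. It remains to recall that $I$ starts at $0$ for an inner parent and at $d$ for the first pour.
\end{proof}

\subsection{Ranges which do not start at zero}

Proposition \ref{prop:rare} uses residuals all the way down to $1$. We also need a version which avoids the smallest ones. Let $p_\tau(r)$ be the probability that the sequence of pours started from $(r,\tau)$ visits the residual $1$. For $r\le j$, we have $p_\tau(r)\ge\phi_\tau(r)$.

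\begin{lem}\label{lem:away}
Fix $\delta\in(0,1)$ and $K\ge1$, and put $\ell:=\lceil\delta k/10\rceil$. If $k$ is large enough in terms of $\delta$ and $K$, then for every $j<k$, every profile $\tau$ and every $b\le j$,
$$\P\{w_\tau(b,V)>\delta k\}\le\frac1K\Big(1+\sum_{\ell\le r\le b}p_\tau(r)\Big).$$
\end{lem}

\begin{proof}
We may assume that the left-hand side exceeds $1/K$, and it is enough to show that the sum is at least $K$. The width is non-decreasing in the volume, so $w_\tau(b,V)>\delta k$ for all $V\ge\log K$. Also $b>\delta k\ge9\ell$ for large $k$. Set
$$\eta:=\frac\delta3\,e^{-2K^2},\qquad D:=\frac{4(1+\log K)}{\eta^2}.$$
We distinguish two cases according to the drop of $\tau$ on $[\ell,b-\ell]$.

\medskip
\noindent\textbf{Small drop: $\tau(\ell)-\tau(b-\ell)\le D/k$.}
Let $4\ell\le r\le8\ell$. Then $\Omega_\tau(\ell,r)\le D$, so the pour from $(r,\tau)$ has left end less than $\ell$ with probability at least $e^{-D}$. In that case its range contains $[1,3\ell]$, and its new profile satisfies $w_{\tau'}(3\ell,V)>2\ell$ for every $V$, by Lemma \ref{lem:basic} (i). Lemma \ref{lem:harmonic} gives $\sum_{r'\le3\ell}\phi_{\tau'}(r')\ge\log\ell$. Hence $p_\tau(r)\ge e^{-D}k^{-1}\log\ell$. The sum over these values of $r$ is at least $\frac25\delta e^{-D}\log\ell$, which exceeds $K$ for large $k$.

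\medskip
\noindent\textbf{Large drop: $\tau(\ell)-\tau(b-\ell)>D/k$.}
Let $g:=\lfloor\eta k\rfloor$, so that $\eta k/2\le g\le\ell$ for large $k$. Cut $[\ell,b-\ell]$ into at most $2/\eta$ pieces of length at most $g$. One of them, say $[r,r']$, satisfies $\tau(r)-\tau(r')\ge\eta D/(2k)$. With $r_1:=r'+g\le b$, we get
$$\Omega_\tau(r,r_1)\ge g\,\big(\tau(r)-\tau(r')\big)\ge\eta^2D/4=1+\log K.$$
When $\log K\le V\le1+\log K$, we thus have both $w_\tau(r_1,V)\le2g$ and $w_\tau(b,V)>\delta k$. This event has probability at least $1/(2K)$. By Lemma \ref{lem:harmonic}, for large $k$,
$$\sum_{s=r_1}^b\phi_\tau(s)\ge\frac1{2K}\log\frac{\delta}{3\eta}=K.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{th:static}}\label{sec:proof}

Suppose that the theorem is false. There is then a sequence of pairs $(j,k)$, each having a balanced profile, along which $\lambda\to\infty$ and $d\to\infty$. After extracting a subsequence, we may assume that
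$$j/k\longrightarrow u\in[0,1].$$
All limits below are taken along this sequence, with the parameters $\delta$, $\eta$ and $K$ fixed. Note that $\lambda/k\to u^2/2$, and that $\lambda=o(j)$ if $u=0$. We reach a contradiction for every value of $u$.

\subsection{Outer pours do not reach far to the left}

\begin{prop}\label{prop:outer}
If $u=0$, let $x:=\lceil4\lambda\rceil$. If $u>0$, let $x:=\lfloor y/2-\delta k\rfloor$, where $y:=\min(j,2k/3)$ and $\delta>0$ is fixed. Then
$$\mu(\out,\ a\le x)=o(1)\qquad\hbox{and}\qquad\nu(\out,\ a\le x)=o(j).$$
\end{prop}

\begin{proof}
The second estimate follows from the first, because $w\le j$. We have $x\le j/2$ eventually. Call a pour \emph{deep} if it is outer and $a\le x$, and let $\pi$ be the probability that the filling contains a deep pour.

A deep pour has width at least $j/2$, and its item exceeds $j/2$ with conditional probability at least $1/2$. A filling contains fewer than $2k/j$ such items. So the mean number of deep pours is at most $4k\pi/j$, and their mass is at most $8\lambda k\pi/j^2\le8\pi$. It remains to prove that $\pi\to0$.

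\medskip
\noindent\textbf{The case $u=0$.}
We may assume that $j\ge7x$. From the first deep pour onwards, all left ends are at most $x$. Consider those of these pours which have $R>7x$. The largest element of the range of such a pour is at least $6x$. Hence, if its range meets $[0,3x)$, it contains $[3x,6x]$. At each of these steps, the new residual is therefore at least as likely to fall in $[3x,7x]$ as in $[0,3x)$.

It follows that, with probability at least $\pi/2$, the filling contains a pour with $3x\le R\le7x$ and $a\le x$. This pour is inner, its width is at most $7x$, and $R\ge2a+x$. By \eqref{eq:overlap},
$$\frac{\lambda\pi}{14x}\le\varepsilon(x-1)=o(1).$$
Since $x/\lambda\to4$, we get $\pi\to0$.

\medskip
\noindent\textbf{The case $u>0$.}
Decreasing $\delta$ only strengthens the claim, so we assume that $x\ge y/4$. Let $\tau$ be the initial profile and $\Omega:=\Omega_\tau(x+1,j)$. Given $\tau$, the first pour is deep with probability $e^{-\Omega}$. We start by showing that $\E[e^{-\Omega}]\to0$.

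Let $M$ be the smallest positive integer such that $z:=(k-y)/M$ is at most $y-\delta k$. Then $M$ stays bounded and $z\ge(y-\delta k)/2$. Indeed, the last inequality comes from $k-y\ge y/2$ if $M=1$, and from the minimality of $M$ otherwise. Thus
$$I:=[z,\,z+\delta k/M]\subset(x,y].$$
Suppose that the first pour is deep. As long as fewer than $M$ items have been placed, and all of them lie in $I$, the residual is at least
$$k-(M-1)(z+\delta k/M)=y-\delta k+(z+\delta k/M),$$
so the next block contains $I$. With conditional probability at least $(\delta/2M)^M$, the first $M$ items therefore all lie in $I$. The next pour then has $y-\delta k\le R\le y$ and $a\le x$. It is inner and satisfies $R\ge2a+\delta k$. By \eqref{eq:overlap},
$$\frac\lambda k\Big(\frac\delta{2M}\Big)^M\E[e^{-\Omega}]\le\varepsilon(\delta k-1)=o(1).$$
As $\lambda/k\to u^2/2>0$, this proves that $\E[e^{-\Omega}]\to0$.

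The pours which precede the first deep pour are outer and place items larger than $y/4$. The rank of the first deep pour is thus bounded by a constant $M'$. After that pour, the profile exceeds $\tau(x+1)$ on all of $(x,j]$, so the total volume poured exceeds $\Omega$. Consequently,
$$\pi\le\P\{V_1+\cdots+V_{M'}>\Omega\}\le2^{M'}\E[e^{-\Omega/2}]\le2^{M'}\E[e^{-\Omega}]^{1/2}\longrightarrow0.\qedhere$$
\end{proof}

\subsection{The case $u<1/2$}

The idea is that a bin essentially receives at most two small items, whereas balance requires more.

Let $x$ be as in Proposition \ref{prop:outer}. If $u=0$, then $x/\lambda\to4$. If $u>0$, then $y=j$ eventually and $x/\lambda\to(u-2\delta)/u^2$, which exceeds $2$ for small $\delta$. In both cases, we may assume that $x/\lambda\to\xi\in(2,\infty)$. Fix $0<\eta<\xi-2$ and put $L:=\lceil\eta\lambda\rceil$.

By \eqref{eq:balance}, the pours whose item lies in $(L,x]$ have rate $(\xi-\eta+o(1))\lambda$. All of them have $a<x$. Call a pour \emph{low} if it is inner and $R\le3x$. We split these pours into four classes.
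\begin{itemize}
\item The outer ones have rate at most $x\,\mu(\out,\,a\le x)=o(\lambda)$.
\item The inner ones with $R>3x$ satisfy $R\ge2a+x+1$. By \eqref{eq:overlap}, their rate is at most $x\,\varepsilon(x)=o(\lambda)$.
\item Those which are the first low pour of their filling have rate at most $\lambda$.
\item Each remaining one has $R>L$ and a low parent, whose width must exceed $L$. This parent is either the first low pour, or has itself an inner parent. By \eqref{eq:child}, this class has rate at most $\lambda+3x\,\varepsilon(L)=\lambda+o(\lambda)$.
\end{itemize}
We obtain $\xi-\eta\le2$, a contradiction.

\subsection{The case $1/2\le u<2/3$}

Now we show that a bin essentially receives at most three items, whereas balance requires $j/\lambda\to2/u>3$ of them. Fix a small $\delta>0$.

\begin{lem}\label{lem:third}
The outer pours of rank at least $3$ have rate at most $9\delta k+o(k)$.
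\end{lem}

\begin{proof}
Here $y=j$ eventually. By Proposition \ref{prop:outer}, we need only consider pours with $a>j/2-\delta k$. Since left ends are non-increasing, the first two items of the filling are then larger than $j/2-\delta k$. As $u\ge1/2$, we get, for large $k$,
$$j<R<k-j+2\delta k\le j+3\delta k.$$
We conclude with \eqref{eq:density}.
\end{proof}

\begin{lem}\label{lem:second}
The inner pours of rank $3$ with $w>\delta k$ and an outer parent have rate $o(k)$.
\end{lem}

\begin{proof}
Condition on the initial profile and on $V_1,V_2$. This determines the first block $(a_1,j]$. It also determines the block $(a_2,j]$ and the profile $\tau''$ produced by the second pour in case it is outer, because these do not depend on the first item.

Let $\rho(r)$ be the conditional probability that the second pour is outer and leaves the residual $r$. The residual of the second pour is uniform on $[d,k-a_1)$. With $R_0:=\max(d,j+1)$, we therefore have
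$$\rho(r)=\frac{f(r)^+}{(j-a_1)(j-a_2)},\qquad
f(r):=\min(k-a_1-1,\,r+j)-\max(R_0,\,r+a_2+1)+1.$$
The function $f$ is concave. Put $r_0:=R_0-j$, which is $o(k)$ because $u\ge1/2$. If $\rho$ is not identically zero, then $k-a_1-1\ge R_0$ and $f(r_0)=1$. Let $\ell=\lceil\delta k/10\rceil$. By concavity, for large $k$,
$$\rho(r)\ge\frac{r-r_0}{k}\,\rho(b)\ge\frac\delta{20}\,\rho(b)\qquad\hbox{whenever }\ell\le r\le b.$$
For any fixed $K\ge1$, Lemma \ref{lem:away} now gives
$$\sum_{b=1}^j\rho(b)\,\P\{w_{\tau''}(b,V)>\delta k\}\le\frac1K+\frac{20k}{\delta K}\sum_{r\ge1}\rho(r)\,p_{\tau''}(r).$$
The last sum is at most the conditional probability that the filling visits the residual $1$. Taking expectations and multiplying by $\lambda$, we find that the rate in the statement is at most
$$\frac\lambda K+\frac{20k}{\delta K}\,\nu(R=1)\le\frac kK\Big(1+\frac{40}\delta\Big).$$
Since $K$ is arbitrary, the lemma follows.
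\end{proof}

By \eqref{eq:balance}, the pours whose item exceeds $\delta k$ have rate $(u-\delta+o(1))k$. Those of rank at most $3$ contribute at most $3\lambda$. Each of the others has $R>\delta k$. Its parent has rank at least $3$, and is of one of the following types.
\begin{itemize}
\item It is outer. The rate is at most $9\delta k+o(k)$ by Lemma \ref{lem:third}.
\item It is inner with $w>\delta k$, and its own parent is inner. The rate is $o(k)$ by \eqref{eq:child}.
\item It is inner with $w>\delta k$, and its own parent is outer. The rate is at most $9\delta k+o(k)$ by Lemmas \ref{lem:third} and \ref{lem:second}.
\end{itemize}
Hence $u-\delta\le\frac32u^2+18\delta$. Letting $\delta\to0$ gives $u\ge2/3$, a contradiction.

\subsection{The case $u\ge2/3$}

We now work at the scale $d$, which may be much smaller than $k$. We first show that nearly all the mass allowed by \eqref{eq:one} is carried by widths of at least about $d/2$. We then contradict this with Lemma \ref{lem:monotone}.

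Here $y/2=k/3+o(k)$ and $d\le k/3+o(k)$. So Proposition \ref{prop:outer} yields, for every fixed $\delta>0$,
\begin{equation}\label{eq:outerd}
\mu\big(\out,\ a\le(1-\delta)d\big)=o(1).
\end{equation}
Call a pour \emph{extra} if it is outer and is not the first pour. The parent of an extra pour is outer and places an item smaller than $d$. By \eqref{eq:balance} and \eqref{eq:outerd},
$$\nu(\text{extra})\le\sum_{s<d}\mu(\out,\ s\in\text{block})\le2\delta d+o(d).$$
As $\delta$ is arbitrary, we get
\begin{equation}\label{eq:extra}
\nu(\text{the parent is extra})\le\nu(\text{extra})=o(d).
\end{equation}
Recall also that a child of the first pour has $R\ge d$. Therefore the parent of a pour with $R<d$ is inner or extra.

\begin{lem}\label{lem:gap}
For every fixed $\delta\in(0,1/2)$,
$$\mu\big(\inn,\ w>(\tfrac12-\delta)d\big)=1-o(1),\qquad
\mu\big(\inn,\ 2\le w\le(\tfrac12-\delta)d\big)=o(1).$$
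\end{lem}

\begin{proof}
Let $x:=\lfloor d/2\rfloor$ and fix $\eta>0$. We claim that
\begin{equation}\label{eq:claim}
\mu(R>x,\ a\le x-\eta d)=o(1).
\end{equation}
The outer pours are covered by \eqref{eq:outerd}. The inner ones with $R\ge d$ satisfy $R\ge2a+2\eta d$, and are covered by \eqref{eq:overlap}. The remaining ones have $R<d$ and $w\ge\eta d$. Their rate is $o(d)$ by \eqref{eq:child} and \eqref{eq:extra}, so their mass is $o(1)$. This proves \eqref{eq:claim}.

Consider the pours with $R>x$ whose item has size at most $x$. Use \eqref{eq:claim} for the sizes up to $x-\eta d$, and \eqref{eq:balance} for the others. The rate of these pours is then at most $2\eta d+o(d)$, and so it is $o(d)$ because $\eta$ is arbitrary. Items of size at most $x$ are placed at total rate $x+o(d)$. Thus $\nu(R\le x)\ge x-o(d)$.

Set $\beta(r):=\mu(\inn,\,w>r)$. This is the rate of the pours with residual $r$ and an inner parent. In view of \eqref{eq:extra},
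$$\sum_{r=1}^x\beta(r)\ge x-o(d).$$
But $\beta$ is non-increasing, and $\beta(1)\le1+1/k$ by \eqref{eq:one}. With $r_*:=\lfloor(\frac12-\delta)d\rfloor$, the sum is at most $r_*(1+1/k)+(x-r_*)\beta(r_*)$. Since $x-r_*\sim\delta d$, we get $\beta(r_*)=1-o(1)$, and then $\beta(1)-\beta(r_*)=o(1)$. These are the two statements.
\end{proof}

Take $\delta=1/1000$. We bound the mass of the inner pours with $w>(\frac12-\delta)d$ by covering them with five classes.
\begin{enumerate}
\item Those with $w>10d$ have mass at most $1/10$, by \eqref{eq:tail}.
\item Those with an extra parent have rate $o(d)$ by \eqref{eq:extra}, hence mass $o(1)$.
\item Consider those with $w\le10d$ such that either the parent is inner, or the parent is the first pour and $a\ge(\frac12+2\delta)d$. For each $a$ concerned, the corresponding function $M_a^{\rm in}$ or $M_a^1$ is non-increasing on $w\ge(\frac12-2\delta)d$, by Lemma \ref{lem:monotone}. Summing over $a$, the mass of this class is at most
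$$\frac{10d}{\delta d-1}\;\mu\big(\inn,\ (\tfrac12-2\delta)d\le w\le(\tfrac12-\delta)d\big),$$
which is $o(1)$ by Lemma \ref{lem:gap}.
\item Those with $a<(\frac12+2\delta)d$ and $R\ge(1+5\delta)d$ satisfy $R\ge2a+\delta d$. They have mass $o(1)$ by \eqref{eq:overlap}.
\item All the others are children of the first pour with $d\le R<(1+5\delta)d$. By \eqref{eq:density}, their rate is at most $3(5\delta d+1)$. Their width exceeds $d/4$, so their mass is at most $60\delta+o(1)$.
\end{enumerate}
The total is at most $0.16+o(1)$, while Lemma \ref{lem:gap} states that it is $1-o(1)$. This last contradiction completes the proof of Theorem \ref{th:static}, and with it that of Theorem \ref{th:main}.\qed

\section{Comments and questions}

We close with some points that our argument does not decide.
\begin{enumerate}
\item We have not computed the constant $C$. The argument depends on the divergence of a harmonic sum, so it would give a very large value. In particular, Theorem \ref{th:main} says nothing about small pairs such as $U\{8,11\}$.
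\item The cases $3\le k-j<C$ remain open. Is the waste linear under $U\{k-3,k\}$ for all large $k$? Our proof only uses the mean contents of one bin. For this question, one may also need the fact that the law of the profile is almost invariant from one bin to the next.
\item The lower transition takes place at $j$ of order $\sqrt k$. Is there a constant $c$ such that, for large $k$, the expected waste is bounded when $j\le(c-\eta)\sqrt k$ and linear when $(c+\eta)\sqrt k\le j\le k/2$?
\item The bound $1/(jk)$ is simply what the tolerance in the definition of a balanced profile provides. It would be interesting to know whether $W_n/n$ converges, and to find the order of the limit near the two ends of the range.
\end{enumerate}

\end{document}
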